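\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathscr E}
\newcommand{\1}{\mathbf 1}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{lem}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\begin{document}
\title[Exact range for stable SDEs with Besov drift]{The exact range of
well-posedness for multidimensional stable-driven SDEs with Besov drift}
\author{Claude}
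\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider SDEs driven by a non-degenerate symmetric $\alpha$-stable process,
$\alpha\in(1,2]$, with drift in $L^r-B^\beta_{p,q}$, $\beta<d/p$. We determine
all the indices for which the equation is well posed, endpoints included, and
we identify its dynamics on this whole range. We then show that the threshold
$\beta=(1-\alpha)/2$ can be crossed, with no enhancement of the drift, by
time-homogeneous gradient drifts, hence by all time-homogeneous drifts in
dimension one. For these, when $\alpha<2$ and the scaling is subcritical, the
exact condition is $\beta>2(1-\alpha)/3$, or equality and $q\le3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem and related literature}
Fix $T>0$ and $d\ge1$. We study the \emph{formal} equation
\begin{equation}\label{SDE}
X_t=x+\int_0^tF(s,X_s)\,ds+W_t,\qquad t\in[0,T],
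\end{equation}
where $W$ is a symmetric $\alpha$-stable process in $\R^d$, $\alpha\in(1,2]$,
and $F$ belongs to $E:=L^r([0,T],B^\beta_{p,q}(\R^d,\R^d))$.

Two exponents govern the problem. The gradient of a solution of the Kolmogorov
equation has regularity at best $\beta+\alpha-1$, so that multiplying it by $F$
calls for $\beta\ge(1-\alpha)/2$. This is the \emph{Young threshold}. Besides,
the zoom $F\mapsto\ell^{\alpha-1}F(\ell^\alpha t,\ell x)$ is critical on the
\emph{scaling line} $\beta=1-\alpha+d/p+\alpha/r$.

\smallskip
\emph{The Brownian setting: $\alpha=2$.} After the scalar work of Bass and Chen
\cite{BC}, drifts in negative Sobolev spaces were treated by Flandoli, Issoglio
and Russo \cite{FIR} and by Zhang and Zhao \cite{ZZ}. Hao and Zhang \cite{HZ}
handle time-dependent drifts strictly above the scaling line, including
$L^rB^{-1/2}_{p,1}$. On that line, R\"ockner and Zhao \cite{RZ} treat Lebesgue
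drifts and leave open the case of large drifts in $L^\infty L^d$, where strong
solvability can fail \cite{LZ}. Results below the Young threshold use some
structure: an enhancement of the drift \cite{DD,CC}, a condition on its
divergence \cite{HZ,GP,CHZ}, or the scale function of a time-homogeneous scalar
diffusion \cite{FRW}.

\smallskip
\emph{The pure jump case: $\alpha<2$.} Athreya, Butkovsky and Mytnik \cite{ABM}
solve the scalar time-homogeneous equation for $F\in B^\beta_{\infty,\infty}$,
$\beta>(1-\alpha)/2$. For all $d$ and all $\alpha\in(1,2]$, Chaudru de Raynal
and Menozzi \cite{CM} prove that the martingale problem is well posed under the
first of the following conditions, and they describe the dynamics under the
second (their $\gamma$ is $\beta+1$):
\begin{equation}\label{CMcond}
\beta>\frac{1-\alpha}2+\frac12\Big(\frac dp+\frac\alpha r\Big),\qquad\qquad
\beta>\frac{1-\alpha}2+\frac dp+\frac\alpha r .
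\end{equation}
The first one is still the reference condition in \cite{JM}. Kremp and
Perkowski reach $\beta>2(1-\alpha)/3$ for enhanced drifts \cite{KP1}, and show
that canonical weak solutions can be non-unique outside the Young regime
\cite{KP2}. Critical function-valued drifts satisfying a Morrey smallness
condition are studied in \cite{KY}.

\subsection{Aim of the paper}
Our first aim is to replace both conditions in \eqref{CMcond} by a necessary
and sufficient one. The Young and scaling constraints turn out to act
separately. The Young threshold is admissible exactly when $q\le2$, the scaling
line exactly when $r<\infty$, and the two endpoints may be reached together.
There is no smallness assumption, and the spectral measure of the noise may be
singular.

Our second aim is to go below the Young threshold. For time-homogeneous
gradient drifts, the quadratic resonance responsible for it cancels. This gives
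well-posedness for \emph{every} such drift down to $\beta=2(1-\alpha)/3$, which
extends the weak well-posedness part of \cite{ABM}. At that level a cubic
resonance appears. It vanishes for Brownian noise but for no $\alpha<2$, and it
makes the new threshold sharp.

\subsection{Overview of the paper}\

\lead{Framework} We have $\E e^{i\xi\cdot W_t}=e^{-t\psi(\xi)}$, where
$\psi(\xi)=|\xi|^2/2$ if $\alpha=2$. If $\alpha<2$, then
$\psi(\xi)=\int_{\mathbb S^{d-1}}|\xi\cdot\theta|^\alpha\Lambda(d\theta)$ for a
finite symmetric measure $\Lambda$, and we assume $\psi(\xi)>0$ for $\xi\ne0$.
We write $L$, $P_t$, $p_t$, $\nu$ for the generator, semigroup, density and
L\'evy measure of $W$, and we set
\[\sigma:=(\alpha-1)/2.\]

\lead{Notion of well-posedness} A drift $b$ is \emph{classical} if
$b\in L^1C^1_b$. Equation \eqref{SDE} then has a unique solution, whose law on
the Skorokhod space is denoted by $\P^b_x$. By Gronwall's lemma,
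$\P^{b_n}_x\to\P^b_x$ if $b_n,b$ are classical and $b_n\to b$ in $L^1C_b$.

\begin{df}\label{DEF_WP}
An \emph{approximation} of $F\in E$ is a sequence of classical drifts
$F_n\in E$ such that $\sup_n\|F_n(\cdot)\|_{B^\beta_{p,q}}\in L^r$ and, for
a.e.\ $t$, $F_n(t)\to F(t)$ in $B^\beta_{p,q}$ (in $B^{\beta-1}_{p,\infty}$ if
$q=\infty$). The class $E$ is \emph{well posed} if, for all $F\in E$ and
$x\in\R^d$, the laws $\P^{F_n}_x$ converge weakly to a limit which does not
depend on the approximation. For a subspace of $E$, we take $F$ and $F_n$ in
that subspace.
\end{df}

The spatial mollifications $\rho_n*F$ form an approximation. So does a
subsequence of any sequence of classical drifts converging to $F$ in norm. The
relevant conditions are
\begin{gather}
\beta>\frac{1-\alpha}2,\quad\text{or}\quad \beta=\frac{1-\alpha}2
\text{ and }q\le2,\tag{Y}\label{Y}\\
\beta>1-\alpha+\frac dp+\frac\alpha r,\quad\text{or}\quad
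\beta=1-\alpha+\frac dp+\frac\alpha r\text{ and }r<\infty.\tag{S}\label{S}
\end{gather}

\lead{Martingale solutions and the main result} As in \cite{CM}, the
martingale problem is formulated with mild solutions of the Kolmogorov
equation. We do not ask these to have a bounded gradient. For $p\le\infty$ with
$\delta:=d/p<\sigma$, define
\[
\frac\alpha{r_0}=\sigma-\delta,\qquad\frac\alpha{r_1}=2\sigma-\delta,\qquad
\vartheta=\frac1{2\alpha},\qquad\frac1{m_i}=\frac1{r_i}+\vartheta .
\]
Then $p>2$, $1<m_1<m_0<2\alpha$ and $m_0\ge2$. The spaces of drifts, sources
and gradients are
\[
\cX=L^{r_0}B^{-\sigma}_{p,2}+L^{r_1}L^p,\qquad
\cH=L^{m_0}B^{-\sigma}_{p,2}+L^{m_1}L^p,\qquad
\cV=L^{2\alpha}B^\delta_{p,1}\cap L^{m_0}B^\sigma_{p,2}.
\]
When $p=\infty$, $L^p$ stands here for the bounded uniformly continuous
functions. Note that $\cX\subset\cH$. Let $\sE$ be the set of functions $h$
with $\sup_t\|D^kh(t)\|_p<\infty$ for all $k\ge0$. It is dense in the three
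spaces: mollify in space, discard the times at which the norm is large, and use
dominated convergence.

\begin{lem}\label{LEM_PROD}
\emph{(a)} Assume $\beta<d/p$, \eqref{Y} and \eqref{S}. For some
$\tilde p\ge p$, the space $\cX$ built on $\tilde p$ contains $E$, and every
approximation of $F\in E$ converges to $F$ in $\cX$.

\emph{(b)} The product $(F,v)\mapsto F\cdot v$ extends from $\sE\times\sE$ to a
bounded bilinear map $\cX\times\cV\to\cH$.
\end{lem}

\begin{df}\label{DEF_MP}
Let $F\in\cX$ and $Gh(t):=\int_t^TP_{s-t}h(s)\,ds$. For $f\in\cH$ and $g$ in
the Schwartz class $\cS$, a \emph{mild solution} of
$(\partial_t+L+F\cdot D)u=f$, $u(T)=g$, is a bounded continuous function $u$
with $Du\in\cV$ and
\begin{equation}\label{MILD}
u=P_{T-\cdot}\,g+G(F\cdot Du-f).
\end{equation}
A law on the Skorokhod space solves the \emph{martingale problem} for $(F,x)$
if $X_0=x$ a.s.\ and $u(t,X_t)-\int_0^tf(s,X_s)ds$ is a martingale for all
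$f\in C([0,T],\cS)$ and $g\in\cS$.
\end{df}

\begin{THM}\label{THM_MAIN}
Let $p,q,r\in[1,\infty]$ and $\beta<d/p$. The class $L^rB^\beta_{p,q}$ is well
posed if and only if \eqref{Y} and \eqref{S} hold. In that case the limit law
is the unique solution of the martingale problem for $(F,x)$, and it is strong
Markov.
\end{THM}

The solution of \cite{CM} is also a limit of regularized laws, so the two
coincide when both are defined.

\lead{Building the dynamics} For $I=[s,t]$, write $A_I=A_t-A_s$ and
$\E_I=\E[\,\cdot\,|\cF_s]$. Given an adapted c\`adl\`ag process $X$ and
$h\in\sE$, set $A^h_t=\int_0^th(s,X_s)ds$. We say that $X$ satisfies
\emph{Krylov's estimate} if, for some constant $K$ and all $h\in\sE$ and $I$,
\begin{equation}\label{K}\tag{K}
|\E_IA^h_I|\le K\gamma_h(I),\qquad\gamma_h(I):=|I|^\vartheta\|h\1_I\|_\cH .
\end{equation}
We shall see in \eqref{MOM} that $h\mapsto A^h$ then extends continuously to
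$\cH$.

\begin{df}
A \emph{weak solution} of \eqref{SDE} is an adapted pair $(X,W)$ such that $W$
is an $(\cF_t)$-L\'evy process with exponent $\psi$, $X$ satisfies \eqref{K},
and $X=x+A^F+W$.
\end{df}

\begin{THM}\label{THM_DYN}
Let $F\in\cX$, as is the case in the well-posed range of
Theorem~\ref{THM_MAIN}. Then \eqref{SDE} has a weak solution, the law of
$(X,W)$ is unique, and $X$ solves the martingale problem. Moreover, as the mesh
of the partition $(t_i)$ of $[0,t]$ goes to zero,
\begin{equation}\label{RIEM}
\sum_i\int_{t_i}^{t_{i+1}}P_{s-t_i}F(s)(X_{t_i})\,ds\longrightarrow A^F_t
\quad\text{in every }L^m(\Omega),\ m<\infty.
\end{equation}
\end{THM}

The limit in \eqref{RIEM} is the stochastic Young integral of \cite{DD,CM}.

\lead{Beyond the Young threshold} Call $F$ a \emph{gradient} if
$\partial_kF^l=\partial_lF^k$ for all $k,l$. This is no restriction when $d=1$.

\begin{THM}\label{THM_GRAD}
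Let $\alpha\in(1,2)$ and $\beta>1-\alpha+d/p$. The class of time-homogeneous
gradients in $B^\beta_{p,q}$ is well posed if and only if
\begin{equation}\tag{Y$'$}\label{Y3}
\beta>\frac{2(1-\alpha)}3,\quad\text{or}\quad\beta=\frac{2(1-\alpha)}3
\text{ and }q\le3.
\end{equation}
In that case the limit law is the unique solution of the resolvent martingale
problem \eqref{RESMP}.
\end{THM}

\lead{Sharpness} The necessity parts of Theorems~\ref{THM_MAIN} and
\ref{THM_GRAD} follow from a more precise statement.

\begin{THM}\label{THM_NEG}
\emph{(i)} If \eqref{Y} fails, then for each $x$ there is $F\in E$ such that
every law $\P^b_x$, $b\in C_c^\infty([0,T]\times\R^d,\R^d)$, is a limit point
of $(\P_x^{\rho_n*F})_n$. If $\alpha<2$ and \eqref{Y3} fails, the same holds
with a time-homogeneous gradient $F$, for all time-homogeneous $b$.

\emph{(ii)} If $\beta>-1$ and \eqref{S} fails, there is a compactly supported
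$F\in E\cap L^1C_b$ for which \eqref{SDE}, understood in the ordinary sense,
has two solutions started at $0$ with different laws. Each law is the limit of
$\P^{F_n}_0$ along some approximation of $F$.
\end{THM}

We point out three limitations. Uniqueness in Theorem~\ref{THM_DYN} holds
within the class \eqref{K}, as in \cite{ZZ,HZ}, whereas uniqueness for the
martingale problem needs no such condition. Theorem~\ref{THM_GRAD} does not
cover the line $\beta=1-\alpha+d/p$. Pathwise uniqueness is not addressed.

\lead{Organization of this paper} Section~\ref{SEC_MP} proves the positive part
of Theorem~\ref{THM_MAIN} from PDE estimates, which are established in
Section~\ref{SEC_PDE}. Sections~\ref{SEC_DYN}, \ref{SEC_GRAD} and \ref{SEC_NEG}
prove Theorem~\ref{THM_DYN}, the positive part of Theorem~\ref{THM_GRAD}, and
Theorem~\ref{THM_NEG}.

\lead{Notations} The Littlewood--Paley blocks are $\Delta_j$, $j\ge-1$, and
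$\|h\|_{B^s_{p,q}}=\|(2^{js}\|\Delta_jh\|_p)_j\|_{\ell^q}$. Time-dependent
distributions have jointly Borel blocks. We freely use Bernstein's
inequalities, Besov embeddings, and the summation of series with spectra in
dyadic annuli (any $s$) or dyadic balls ($s>0$); see \cite[Chapter 2]{BCD}.
From Section~\ref{SEC_MP} to Section~\ref{SEC_DYN}, $p$ is the exponent on
which $\cX$ is built, except in the proof of Lemma~\ref{LEM_PROD}(a).

\section{Well-posedness of the martingale problem}\label{SEC_MP}

\subsection{The underlying PDE}
\begin{PROP}\label{PROP_PDE}
For $F\in\cX$, $f\in\cH$ and $g\in\cS$ there is a unique mild solution $u$.
Moreover:
\begin{itemize}
\item[(a)] $u$ depends continuously on $F\in\cX$, for the uniform norm;
\item[(b)] if $g=0$ and $f$ vanishes outside $I=[s,t]$, then $u(t)=0$ and
$\|u(s)\|_\infty\le K_F\gamma_f(I)$, where $K_F$ is locally bounded in
$F\in\cX$;
\item[(c)] if $F,f\in\sE$, then $u,\partial_tu\in\sE$ and the equation holds
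pointwise for a.e.\ $t$.
\end{itemize}
\end{PROP}

\subsection{From PDE to SDE results}
The next lemma is a form of L\^e's stochastic sewing argument \cite{Le}. Let
$\Pi_k(I)$ be the partition of $I$ into $2^k$ equal intervals, and let
$J^-,J^+$ be the two halves of an interval $J$.

\begin{lem}\label{LEM_SEW}
Let $A$ be the time integral of a bounded progressive process. Suppose that
$|\E_JA_J|\le\gamma(J)$ for all $J\subset I$, where $\gamma$ is deterministic
and $\sum_{J\in\Pi_k(I)}\gamma(J)^2\le C_02^{-2k\epsilon}\gamma(I)^2$ for some
$\epsilon>0$ and all $k$. Then
$\|A_I\|_{L^m}\le C(m,C_0,\epsilon)\gamma(I)$ for $2\le m<\infty$.
\end{lem}

\begin{proof}
Let $\Sigma_k=\sum_{J\in\Pi_k(I)}\E_JA_J$. Then $A_I-\Sigma_k$ is a sum of
$2^k$ martingale differences of size $O(2^{-k})$, so it tends to $0$ in $L^m$.
Also $\Sigma_{k+1}-\Sigma_k=\sum_{J\in\Pi_k(I)}(\E_{J^+}-\E_J)A_{J^+}$ is a sum
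of martingale differences bounded by $2\gamma(J^+)$. By Burkholder's
inequality, its norm is at most $C2^{-k\epsilon}\gamma(I)$. Sum over $k$.
\end{proof}

Let $\Pi$ be a partition of $I$, with mesh $|\Pi|$. Since $m_1<m_0$, we have
$\sum_{J\in\Pi}\|h\1_J\|_\cH^{m_0}\le C\|h\1_I\|_\cH^{m_0}$. Set
$\epsilon=(1/2-\delta)/\alpha>0$, so that $2\vartheta=2\epsilon+1-2/m_0$.
H\"older's inequality gives
\begin{equation}\label{SUM}
\sum_{J\in\Pi}\gamma_h(J)^2\le C\,(|\Pi|/|I|)^{2\epsilon}\,\gamma_h(I)^2 .
\end{equation}
Under \eqref{K}, Lemma~\ref{LEM_SEW} and Kolmogorov's criterion thus yield, for
every finite $m$,
\begin{equation}\label{MOM}
\|A^h_I\|_{L^m}\le C_mK\gamma_h(I),\qquad
\big\|\,\|A^h\|_{C^{\vartheta/2}[0,T]}\big\|_{L^m}\le C_mK\|h\|_\cH .
\end{equation}
By density, $A^h$ is defined for all $h\in\cH$ and still satisfies \eqref{MOM}.

Let now $F_n\in\sE$ converge to $F$ in $\cX$, and let $X^n=x+A^n+W$ solve
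\eqref{SDE} with drift $F_n$.

\step{(i) Tightness} Apply It\^o's formula to the solution with drift $F_n$ and
source $h\1_I$. By Proposition~\ref{PROP_PDE}(b)--(c), $X^n$ satisfies
\eqref{K} with a constant independent of $n$. By \eqref{MOM}, $(A^n)$ is tight
in $C([0,T],\R^d)$. Along a subsequence, $(A^n,W)$ converges in law to some
$(A,W)$. Hence $X^n$ converges in law to $X=x+A+W$, which has no fixed jump.

\step{(ii) Identification of the limit} Let $u_n$ be the solution with drift
$F_n$ and data $(f,g)$. Then $u_n(t,X^n_t)-\int_0^tf(s,X^n_s)ds$ is a
martingale, and $u_n\to u$ uniformly by Proposition~\ref{PROP_PDE}(a). So the
law of $X$ solves the martingale problem.

\step{(iii) Uniqueness} Consider any solution of the martingale problem, and
let $g\in\cS$ and $t<T$. Let $\eta_k$ be a continuous probability density
supported in $[t,t+1/k]$. Let $u_k$ be the mild solution with source
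$-\eta_k(\cdot)g$ and null terminal value. For a stopping time $\tau\le t$,
optional stopping gives
\[
\E\Big[\int\eta_k(s)g(X_s)ds\,\Big|\,\cF_\tau\Big]=u_k(\tau,X_\tau).
\]
By right continuity, $\E[g(X_t)|\cF_\tau]=\limsup_ku_k(\tau,X_\tau)$. The right
side is a Borel function of $(\tau,X_\tau)$ which does not depend on the
solution. For $t=T$, use the data $(0,g)$ instead. These identities determine
the finite-dimensional laws by induction, and they give the strong Markov
property. In particular the whole sequence $\P^{F_n}_x$ converges.

\step{(iv) General approximations} An approximation $(F_n)$ converges in $\cX$
by Lemma~\ref{LEM_PROD}(a). Mollifying in space and truncating in time, we can
approximate each $F_n$ by elements of $\sE$, both in $\cX$ and in $L^1C_b$. A
diagonal argument reduces the claim to the previous case. This proves the
positive part of Theorem~\ref{THM_MAIN}.\qed

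\section{PDE analysis}\label{SEC_PDE}

\subsection{Mathematical tools}
The density bounds of \cite[Section 3.1]{CM} give
$\int(1+|z|)|Dp_1(z)|dz<\infty$. By scaling and the semigroup property, the
same holds for all higher derivatives.

Let $\hat\theta\in C_c^\infty(\R^d\setminus\{0\})$ and
$\theta_j=2^{jd}\theta(2^j\cdot)$. Write $\theta$ as a sum of fifth derivatives
of Schwartz functions, and move the derivatives onto the density when
$2^{j\alpha}t\ge1$. This gives
\begin{equation}\label{HK}
\int(1+2^j|z|)\,|\theta_j*p_t(z)|\,dz\le C(1+2^{j\alpha}t)^{-2}.
\end{equation}
Hence, for $t\le T$ and $j\ge-1$,
\begin{equation}\label{BLOCK}
\|\Delta_jP_th\|_p\le C(1+2^{j\alpha}t)^{-2}\|\Delta_jh\|_p .
\end{equation}

The following interpolation lemma lets us treat all admissible indices within
the single space $\cX$.

\begin{lem}\label{LEM_SPLIT}
Let $-\sigma<s<0$ and $\alpha/m=2\sigma+s-\delta+\kappa$, with $\kappa=0$
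(resp.\ $\kappa=1/2$). Then $L^mB^s_{p,\infty}$ embeds continuously into $\cX$
(resp.\ $\cH$). If $\sup_n\|h_n(\cdot)\|_{B^s_{p,\infty}}\in L^m$ and
$\|\Delta_jh_n(t)\|_p\to0$ for all $j$ and a.e.\ $t$, then $h_n\to0$ in that
space.
\end{lem}

\begin{proof}
Let $(k_0,k_1)$ be $(r_0,r_1)$ (resp.\ $(m_0,m_1)$). Then
$1/k_0=1/m-(\sigma+s)/\alpha$ and $1/k_1=1/m-s/\alpha$. By homogeneity, assume
$\|h(t)\|_{B^s_{p,\infty}}\le a(t)$ with $\|a\|_{L^m}=1$. Define $J(t)\in\R$ by
$2^{\alpha J(t)}=a(t)^m$ where $a(t)>0$. Then
\[
\sum_{j>J}2^{-j\sigma}\|\Delta_jh\|_p\le Ca2^{-J(\sigma+s)}=Ca^{m/k_0},\qquad
\sum_{j\le J}\|\Delta_jh\|_p\le Ca2^{-Js}=Ca^{m/k_1}.
\]
This proves the embedding. For the last claim, use the same $a$ for all $n$ and
apply dominated convergence.
\end{proof}

\subsection{Green kernel estimates}
For a measurable map $\tau(t)\in[t,T]$, set
$G^\tau h(t)=\int_t^{\tau(t)}P_{s-t}h(s)ds$.

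\begin{lem}\label{LEM_GREEN}
For $h\in\cH$ we have $\|DG^\tau h\|_\cV\le C\|h\|_\cH$, uniformly in $\tau$.
The function $Gh$ is bounded and continuous. If $h$ vanishes on $(t,T]$ and
$s\le t$, then $\|Gh(s)\|_\infty\le C(t-s)^\vartheta\|h\|_\cH$.
\end{lem}

\begin{proof}
Summing \eqref{BLOCK} over $j$ gives
$\|DP_th\|_{B^{s'}_{p,1}}\le Ct^{\eta-1}\|h\|_{B^s_{p,\infty}}$ whenever
$\eta:=(2\sigma+s-s')/\alpha\in(0,1)$. For $(s,s')$ equal to
$(-\sigma,\delta)$, $(0,\delta)$ and $(0,\sigma)$, the value of $\eta$ is
respectively
\[
\frac1{m_0}-\frac1{2\alpha},\qquad\frac1{m_1}-\frac1{2\alpha},\qquad
\frac1{m_1}-\frac1{m_0}.
\]
The Hardy--Littlewood--Sobolev inequality in time then gives three of the four
bounds required by the definitions of $\cH$ and $\cV$.

The fourth is from $L^{m_0}B^{-\sigma}_{p,2}$ to $L^{m_0}B^\sigma_{p,2}$. Since
$1+\sigma=\alpha-\sigma$, \eqref{BLOCK} gives
\[
2^{j\sigma}\|\Delta_jDG^\tau h(t)\|_p\le
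C\,\mathcal M\big[2^{-j\sigma}\|\Delta_jh(\cdot)\|_p\big](t),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator in time. It is
bounded on $L^{m_0}(\ell^2)$ because $1<m_0<\infty$ \cite{FS}.

Finally, $\|P_th\|_\infty$ is bounded by
$Ct^{-(\sigma+\delta)/\alpha}\|h\|_{B^{-\sigma}_{p,2}}$ and by
$Ct^{-\delta/\alpha}\|h\|_p$. The uniform bound follows from H\"older's
inequality, since
$1-\frac1{m_0}-\frac{\sigma+\delta}\alpha=1-\frac1{m_1}-\frac\delta\alpha
=\vartheta$. Continuity follows from the density of $\sE$.
\end{proof}

\subsection{Proofs of Lemma~\ref{LEM_PROD} and Proposition~\ref{PROP_PDE}}
\begin{proof}[Proof of Lemma~\ref{LEM_PROD}]
(a) If $\beta=-\sigma$, then $q\le2$, and \eqref{S} gives $d/p<\sigma$ and
$r\ge r_0$. Take $\tilde p=p$ and use dominated convergence in
$L^{r_0}B^{-\sigma}_{p,2}$.

Let $\beta>-\sigma$. Since $-2\sigma<\beta-d/p<0$, we can choose
$\tilde p\in[p,\infty]$ with $d/\tilde p<\sigma$ and
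$s:=\beta-d/p+d/\tilde p\in(-\sigma,0)$. Then
$B^\beta_{p,q}\subset B^s_{\tilde p,\infty}$, and \eqref{S} gives
$\alpha/r\le2\sigma+s-d/\tilde p$. Apply Lemma~\ref{LEM_SPLIT}.

(b) Write $F=F_0+F_1$ as in the definition of $\cX$. Since
$B^\delta_{p,1}\subset L^\infty$, we have $F_1\cdot v\in L^{m_1}L^p$. We split
$F_0\cdot v$ according to Bony's decomposition. At a fixed time,
\begin{align*}
\Big\|\Delta_jF_0\cdot\sum_{i\le j-2}\Delta_iv\Big\|_p
 &\le C\|\Delta_jF_0\|_p\|v\|_\infty,\\
\Big\|\Delta_jv\cdot\sum_{i\le j-2}\Delta_iF_0\Big\|_p
 &\le C2^{j(\sigma+\delta)}\|\Delta_jv\|_p\|F_0\|_{B^{-\sigma}_{p,2}},\\
\sum_{|i-j|\le1}\|\Delta_iF_0\cdot\Delta_jv\|_{p/2}
 &\le C\|F_0\|_{B^{-\sigma}_{p,2}}\|v\|_{B^\sigma_{p,2}}.
\end{align*}
The two paraproducts are thus bounded in $B^{-\sigma}_{p,2}$ by
$C\|F_0\|_{B^{-\sigma}_{p,2}}\|v\|_{B^\delta_{p,1}}$, which lies in $L^{m_0}$.
The resonant term lies in $L^mL^{p/2}$, where
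$\alpha/m=\alpha/r_0+\alpha/m_0=2\sigma-2\delta+1/2$. If $\delta=0$, then
$m=m_1$ and we are done. Otherwise $L^{p/2}\subset B^{-\delta}_{p,\infty}$, and
Lemma~\ref{LEM_SPLIT} applies with $s=-\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP_PDE}]
By Lemmas~\ref{LEM_PROD} and \ref{LEM_GREEN}, the operator
$\mathcal T_Fv=DG(F\cdot v)$ has norm at most $C\|F\|_\cX$ on $\cV$. Since
$r_0,r_1<\infty$, we can cut $[0,T]$ into finitely many intervals $I$ with
$C\|F\1_I\|_\cX\le1/2$. As $\mathcal T_Fv(t)$ only involves times later than
$t$, the operator $1-\mathcal T_F$ is block triangular with invertible diagonal
blocks. It is therefore invertible, and its inverse depends continuously on
$F$.

Equation \eqref{MILD} forces $Du=(1-\mathcal T_F)^{-1}D(P_{T-\cdot}g-Gf)$.
Conversely, inserting this value in the right side of \eqref{MILD} defines a
solution. Claim (a) follows from Lemma~\ref{LEM_GREEN}. In (b), the triangular
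structure shows that $Du$, hence $F\cdot Du-f$, vanishes after time $t$. We
conclude by Lemma~\ref{LEM_GREEN} again.

For (c), use $\|Dp_t\|_1\le Ct^{-1/\alpha}$. It shows that \eqref{MILD} defines
a contraction of $L^\infty W^{k,p}$ for each $k\ge1$, after inserting an
exponential weight in time. The fixed point lies in $\sE$, and it is the mild
solution by uniqueness.
\end{proof}

\section{Dynamics of the formal SDE}\label{SEC_DYN}

\subsection{Existence of a weak solution}
Take a limit $X=x+A+W$ as in step (i) of Section~\ref{SEC_MP}, with the
filtration generated by $(A,W)$. The independence of the increments of $W$ from
the past, and estimate \eqref{K}, pass to the limit. By \eqref{MOM},
\[
\E\sup_{t\le T}\Big|A^n_t-\int_0^tF_k(s,X^n_s)ds\Big|\le C\|F_n-F_k\|_\cH .
\]
Letting $n\to\infty$ and then $k\to\infty$ gives $A=A^F$.

\subsection{It\^o's formula and weak uniqueness}
\begin{lem}\label{LEM_ITO}
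Let $(X,W)$ be a weak solution, $H\in\cH$, $g\in\cS$ and
$\phi=P_{T-\cdot}g+GH$. Then $\phi(t,X_t)+A^{H-F\cdot D\phi}_t$ is a
martingale.
\end{lem}

\begin{proof}
By Lemmas~\ref{LEM_PROD} and \ref{LEM_GREEN} and by \eqref{MOM}, we may assume
$H\in\sE$. Let $F_n\in\sE$ converge to $F$ in $\cX$, and set
$Y^n=x+A^{F_n}+W$, where $A^{F_n}$ is computed along $X$. Then $Y^n\to X$
uniformly in $L^2(\Omega)$. Put $Z^n_s=D\phi(s,Y^n_s)-D\phi(s,X_s)$. By It\^o's
formula,
\[
\phi(t,Y^n_t)+\int_0^tH(s,Y^n_s)ds-A^{F_n\cdot D\phi}_t
-\int_0^tZ^n_s\cdot dA^{F_n}_s
\]
is a martingale. The first three terms converge to the desired ones. It remains
to show that the last term tends to $0$ in $L^1$.

We have $|Z^n_J|\le C(|J|+|W_J|\wedge1+|A^{F_n}_J|+|A^F_J|)$ and
$\E(|W_J|\wedge1)^2\le C|J|$. So \eqref{SUM} and \eqref{MOM} give, uniformly in
$n$,
\[
\sum_{J\in\Pi_k([0,t])}\E|Z^n_J|^2\le C,\qquad
\sum_{J\in\Pi_k([0,t])}\E|A^{F_n}_J|^2\le C2^{-2k\epsilon}.
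\]
Two consecutive dyadic Riemann sums of the integral differ by
$\sum_JZ^n_{J^-}\cdot A^{F_n}_{J^+}$, whose $L^1$ norm is at most
$C2^{-k\epsilon}$. The integral is therefore within $C2^{-k\epsilon}$ of its
$k$-th Riemann sum, uniformly in $n$. For fixed $k$, that sum tends to $0$ as
$n\to\infty$.
\end{proof}

Taking $H=F\cdot Du-f$ shows that $X$ solves the martingale problem, so its law
is unique. The process $W=X-x-A^F$ is a limit of fixed functionals of $X$, so
the joint law is unique too.

\subsection{The drift as a stochastic Young integral}
Let $\Pi$ be a partition of $[0,t]$. Let $\tau(s)$ be the first point of $\Pi$
after $s$, with $\tau(s)=s$ for $s\ge t$. Set $z=G^\tau F$ and $h=F-F\cdot Dz$,
componentwise. Lemma~\ref{LEM_ITO} with $H=F\1_J$ shows that the term of
\eqref{RIEM} indexed by $J\in\Pi$ equals $\E_JA^h_J$. The difference between
the two sides of \eqref{RIEM} is therefore
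\[
-A_t^{F\cdot Dz}-\sum_{J\in\Pi}(A^h_J-\E_JA^h_J).
\]
By Lemma~\ref{LEM_GREEN}, $h$ is bounded in $\cH$. So the sum is
$O(|\Pi|^\epsilon)$ in $L^m$, by Burkholder's inequality, \eqref{SUM} and
\eqref{MOM}. Moreover $\|DG^\tau F\|_\cV\to0$ as $|\Pi|\to0$. This is clear for
$F\in\sE$, and it extends to $F\in\cH$ by the uniform bound of
Lemma~\ref{LEM_GREEN}. Hence the first term also tends to $0$, which completes
the proof of Theorem~\ref{THM_DYN}.\qed

\section{Time-homogeneous gradient drifts}\label{SEC_GRAD}

Set $\omega=(\alpha-1)/3$, and assume \eqref{Y3} and $\beta>1-\alpha+d/p$.
After increasing $p$ if necessary, Besov embeddings reduce the problem to the
space $\mathcal G$ of gradients in $B^{-2\omega}_{p,3}$, with
$\delta=d/p<\omega$. In particular $p>3$. Approximations converge in
$\mathcal G$ (by interpolation if $q=\infty$). As in step (iv) of
Section~\ref{SEC_MP}, it is enough to consider approximations by \emph{smooth}
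fields, meaning that all derivatives are in $L^p$.

We use the paracontrolled ansatz of \cite{GIP}, as \cite{KP1} does. The new
point is Lemma~\ref{LEM_CUBIC}, which makes an enhancement of the drift
unnecessary.

\subsection{Cancellation of the quadratic resonance}
Write $R=(1-L)^{-1}$, $F_j=\Delta_jF$ and
$S_j=\sum_{k\le(j-2)\vee(-1)}\Delta_k$. Define
\[
a\prec F=\sum_jS_ja\cdot F_j,\qquad
F\preceq a=F\cdot a-a\prec F=\sum_iF_i\cdot(1-S_i)a .
\]
With this convention, $F\preceq e=0$ for a constant vector $e$. Let
$\mathcal A$ be the space of fields with
$\|a\|_\infty+\|Da\|_{B^{\omega-1}_{p,3}}<\infty$, and let
$\mathcal B=B^{-\omega}_{p/2,3/2}$. Since $\delta<\omega$,
\begin{equation}\label{EMB}
L^{p/3}\subset\mathcal B\subset B^{-2\omega}_{p,3},\qquad
B^\omega_{p,3}\subset\mathcal A .
\end{equation}
By \eqref{HK}, $DR$ gains $\alpha-1=3\omega$ derivatives in the Besov scale.
Therefore
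\begin{equation}\label{EASY}
\begin{gathered}
\|DR(a\prec F)\|_{\mathcal A}\le C\|F\|_{\mathcal G}\|a\|_{\mathcal A},\qquad
\|DRh\|_{\mathcal A}\le C\|h\|_{\mathcal B},\\
\|F\preceq DRh\|_{\mathcal B}\le C\|F\|_{\mathcal G}\|h\|_{\mathcal B}.
\end{gathered}
\end{equation}
For the last bound, note that $v=DRh\in B^{2\omega}_{p/2,3/2}$. The series
$\sum_k\|\sum_{i\le k+1}F_i\|_p\|\Delta_kv\|_{p/2}$ then converges by
$\ell^3$--$\ell^{3/2}$ duality, so $F\preceq v\in L^{p/3}$.

\begin{lem}\label{LEM_CUBIC}
For smooth $F\in\mathcal G$, the map $Q_F(a):=F\preceq DR(a\prec F)$ satisfies
$\|Q_F(a)\|_{\mathcal B}\le C\|F\|_{\mathcal G}^2\|a\|_{\mathcal A}$. By
polarization, $F\mapsto Q_F$ extends continuously to $\mathcal G$.
\end{lem}

\begin{proof}
Normalize both norms to $1$, and let $(c_j)$ denote sequences bounded in
$\ell^3$. Then $\|F_j\|_p\le2^{2\omega j}c_j$ and
$\|DS_ja\|_p\le2^{(1-\omega)j}c_j$. The field $w_j=DR(S_ja\cdot F_j)$ satisfies
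$\|w_j\|_p\le2^{-\omega j}c_j$. For a large fixed $N$,
\[
F\preceq w_j=\sum_{i<j-N}F_i\cdot w_j-\sum_{|i-j|\le N}F_i\cdot S_iw_j
+\sum_{|i-j|\le N}F_i\cdot w_j .
\]
The first two sums have their spectrum in an annulus of size $2^j$ (in a fixed
ball for small $j$). Their $L^{p/2}$ norm is at most $2^{\omega j}c_j^2$, so
their total is bounded in $\mathcal B$.

Consider now $|i-j|\le N$. Let $K_j$ be the kernel of $DR$ composed with an
even frequency cutoff at scale $2^j$, equal to $1$ on the spectra of $F_i$,
$F_j$ and $S_ja\cdot F_j$. It is odd, and \eqref{HK} gives
$\|\,|z|K_j\|_1\le C2^{-j\alpha}$. With summation over $k$ and $l$, we have
$w_j^k=S_ja^l\,\partial_kRF^l_j+r_j^k$, where
\[
\|r_j\|_{p/2}\le C\|\,|z|K_j\|_1\|DS_ja\|_p\|F_j\|_p\le2^{-2\omega j}c_j^2 .
\]
Hence $\|F_i\cdot r_j\|_{p/3}\le c_j^3$, which is summable. Since $F$ is a
gradient, the remaining term is $S_ja^l\,F_i\cdot\partial_lRF_j$. Replacing
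$S_j$ by $S_{i\vee j}$ in it costs
$2^{-\omega j}2^{2\omega j}2^{-\omega j}c_j^3=c_j^3$ in $L^{p/3}$.

We can now symmetrize in $(i,j)$. As $K_j$ is odd,
\[
F_i\cdot\partial_lRF_j+F_j\cdot\partial_lRF_i
=\int K^l_j(z)\big[F_i(x)\cdot F_j(x-z)-F_i(x+z)\cdot F_j(x)\big]dz
=\operatorname{div}\Phi^l_{ij},
\]
where
\[
\Phi^l_{ij}(x)=-\int_0^1\!\!\int zK^l_j(z)\,
F_i(x+\theta z)\cdot F_j(x+\theta z-z)\,dz\,d\theta .
\]
This field has its spectrum in a ball of size $2^j$, and
$\|\Phi_{ij}^l\|_{p/2}\le2^{(4\omega-\alpha)j}c_j^2=2^{-(1-\omega)j}c_j^2$. It
remains to bound
\[
\sum_{|i-j|\le N}S_{i\vee j}a^l\operatorname{div}\Phi^l_{ij}
=\operatorname{div}\sum_{|i-j|\le N}S_{i\vee j}a^l\,\Phi^l_{ij}
-\sum_{|i-j|\le N}DS_{i\vee j}a^l\cdot\Phi^l_{ij}.
\]
Since $1-\omega>0$, the first sum on the right is bounded in
$B^{1-\omega}_{p/2,3/2}$, and its divergence is bounded in $\mathcal B$. The
terms of the second sum are at most $c_j^3$ in $L^{p/3}$. We conclude by
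\eqref{EMB}.
\end{proof}

\subsection{The resolvent equation}
For $e\in\R^d$ and $f\in C_c^\infty$, consider the linear system in
$\mathcal A\times\mathcal B$
\[
a=e+DR(a\prec F)+DRh,\qquad h=f+F\preceq DRh+Q_F(a).
\]
Equip this space with the norm $\|a\|_{\mathcal A}+M\|h\|_{\mathcal B}$, with
$M$ large. By \eqref{EASY} and Lemma~\ref{LEM_CUBIC}, the system is a
contraction when $\|F\|_{\mathcal G}$ is small. The function $u=R(a\prec F+h)$
depends continuously on $F$ for the uniform norm, and
\[
\|u\|_\infty\le C\big(\|F\|_{\mathcal G}|e|+\|f\|_{\mathcal B}\big).
\]
If $F$ is smooth, then $a=e+Du$ and $h=f+F\preceq a$. Thus
$(1-L)u=f+F\cdot(e+Du)$, and $u\in C_b^\infty$ by bootstrap since $\alpha>1$.

We remove the smallness by scaling. For $\ell=\mu^{-1/\alpha}\le1$, the change
of unknown $u\mapsto\ell^{-1}u(\ell\,\cdot)$ turns
\begin{equation}\label{RES}
(\mu-L-F\cdot D)u=f+F\cdot e
\end{equation}
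into the same equation with $\mu=1$ and drift $\ell^{\alpha-1}F(\ell\,\cdot)$.
The regularity index being negative, this drift has norm at most
$C\ell^{\omega-\delta}\|F\|_{\mathcal G}$. So, on each bounded subset of
$\mathcal G$, there is $\mu_0$ such that for $\mu\ge\mu_0$ we obtain a solution
$u=u^{\mu,f,e}$ of \eqref{RES}. It is continuous in $F$, and
\begin{equation}\label{RESB}
\|u^{\mu,0,e}\|_\infty\le C\mu^{-\gamma_0}|e|,\qquad
\gamma_0=\frac{1+\omega-\delta}\alpha>\frac12 .
\end{equation}

\subsection{Convergence of the laws}
Let smooth fields $F^{(n)}$ converge to $F$ in $\mathcal G$, and let
$X^n=x+A^n+W$ be the corresponding solutions on $[0,\infty)$. For $I=[s,t]$
with $|I|\le1/\mu_0$, take $\mu=1/|I|$ and $u=u^{\mu,0,e}$ with drift
$F^{(n)}$. It\^o's formula and \eqref{RESB} give
\[
|\E_I\,e\cdot A^n_I|
=\Big|\E_I\Big[u(X^n_s)-u(X^n_t)+\mu\int_Iu(X^n_v)dv\Big]\Big|
\le C|I|^{\gamma_0}|e| .
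\]
Since $\gamma_0>1/2$, Lemma~\ref{LEM_SEW} shows that $(A^n)$ is tight in the
space of continuous paths. By It\^o's formula and the uniform convergence of
the resolvents, every limit point $X$ satisfies
\begin{equation}\label{RESMP}
X_0=x,\qquad
\E\Big[\int_0^\infty e^{-\mu t}f(X_{s+t})dt\,\Big|\,\cF_s\Big]=u^{\mu,f,0}(X_s)
\end{equation}
for all $s\ge0$, all $f\in C_c^\infty$ and all large $\mu$. By uniqueness of
Laplace transforms and right continuity, \eqref{RESMP} determines the
finite-dimensional laws by induction. This proves the positive part of
Theorem~\ref{THM_GRAD}.\qed

\section{Sharpness of the conditions}\label{SEC_NEG}

\subsection{Quadratic and cubic resonances: proof of Theorem~\ref{THM_NEG}(i)}
We treat both statements at once. Let $n=2$ for the first and $n=3$ for the
second, and set $\omega=(\alpha-1)/n$ and $\beta_n=-(n-1)\omega$. The
assumption is that $\beta<\beta_n$, or $\beta=\beta_n$ and $q>n$. When $n=3$,
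all data are time-homogeneous. The mechanism for $n=2$ is the drift induced by
a travelling wave; compare \cite{KP2}. For $n=3$ it is the L\'evy ratchet
effect of the physics literature \cite{CGC}.

\step{(i) One frequency} Fix a unit vector $e$, a real function
$f\in C_c^\infty$ and a drift $b\in C_c^\infty$. Let $g$ be a real
trigonometric polynomial with mean $\bar g=0$, let $\tilde g$ be a primitive of
$g$, and let $c\in\R$. With $\phi=\lambda e\cdot x-c\lambda^\alpha t$, put
\[
\Xi_\lambda=D\big(\lambda^{-\beta_n-1}f\,\tilde g(\phi)\big)
=\lambda^{(n-1)\omega}f\,g(\phi)\,e+O(\lambda^{-\omega}).
\]
Let $X$ solve \eqref{SDE} with drift $b+\Xi_\lambda$. For
$\varphi\in C_c^\infty$ and a trigonometric polynomial $h$, set
$I_t[\varphi,h]=\int_0^t(\varphi\,h(\phi))(s,X_s)ds$. For processes, $O(\cdot)$
refers to the $L^2(\Omega)$ norm of the supremum over $t\le T$. We claim that
\begin{equation}\label{AVG}
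I[\varphi,h]=\bar h\,I[\varphi,1]+\lambda^{-\omega}I[f\varphi,Mh]
+O(\lambda^{-n\omega}),\qquad Mh:=g\,\Gamma h,
\end{equation}
where $\Gamma1=0$ and $\Gamma e^{iky}=(ik/z_k)e^{iky}$, with
$z_k=\psi(e)|k|^\alpha+ikc$.

It suffices to treat $h(y)=e^{iky}$, $k\ne0$. Apply It\^o's formula to
$w=\varphi e^{ik\phi}/(\lambda^\alpha z_k)$. We have
$(\partial_t+L)w=-\varphi e^{ik\phi}+O(\lambda^{-1})$, because the cross term
in $L(\varphi e^{ik\phi})$ is $O(\lambda^{\alpha-1})$. For $\alpha<2$ this
comes from $\int|z|(\lambda|z|\wedge1)\nu(dz)=C\lambda^{\alpha-1}$. Next,
$w=O(\lambda^{-\alpha})$ and $Dw=O(\lambda^{1-\alpha})$. The martingale part is
$O(\lambda^{-\alpha/2})$; for $\alpha<2$, use
$\int(\lambda|z|\wedge1)^2\nu(dz)=C\lambda^\alpha$. Finally,
\[
(b+\Xi_\lambda)\cdot Dw=\lambda^{-\omega}f\varphi\,(Mh)(\phi)
+O(\lambda^{1-\alpha}).
\]
Since $n\omega=\alpha-1\le\alpha/2\le1$, this proves \eqref{AVG}. Iterating,
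\[
I[f,g]=\sum_{k=0}^{n-1}\lambda^{-k\omega}\,\overline{M^kg}\;I[f^{k+1},1]
+O(\lambda^{-n\omega}).
\]

For $n=2$, take $g=\cos$ and $c=\psi(e)$. Then
$c_e:=\overline{Mg}=1/(4\psi(e))$.

For $n=3$, take $g=\cos y+\cos2y$ and $c=0$. Then $\Gamma$ is antisymmetric and
$\Gamma g=-(\sin y+2^{1-\alpha}\sin2y)/\psi(e)$. Hence $\overline{Mg}=0$ and
\[
c_e:=\overline{M^2g}=-\overline{g(\Gamma g)^2}
=\frac{2^{-2}-2^{-\alpha}}{\psi(e)^2},
\]
which is non-zero precisely because $\alpha\ne2$.

In both cases
$\int_0^t\Xi_\lambda(s,X_s)ds=c_e\,e\int_0^tf^n(s,X_s)ds+O(\lambda^{-\omega})$.
Gronwall's lemma gives
\begin{equation}\label{ONE}
\P_x^{\,b+\Xi_\lambda}\longrightarrow\P_x^{\,b+c_ef^ne}
\qquad(\lambda\to\infty).
\end{equation}

\step{(ii) Many frequencies} Let $b_0,b_1\in C_c^\infty$. We claim that some
$\Xi$, arbitrarily small in $L^\infty B^\beta_{p,q}$ and equal to the gradient
of a $C_c^\infty$ function, makes $\P_x^{b_0+\Xi}$ arbitrarily close to
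$\P_x^{b_1}$.

If $\chi=1$ on the support of a function $v$, then
$4v=(\chi+v)^2-(\chi-v)^2$ and $6v=(v+\chi)^3+(v-\chi)^3-2v^3$. As
$c_{-e}=c_e\ne0$, it follows that $b_1-b_0$ is a finite sum of terms
$c_ef^ne$. Cut each term into $N$ equal pieces, which replaces $f$ by
$N^{-1/n}f$. Replace the pieces one at a time by the corresponding
$\Xi_\lambda$, choosing each $\lambda$ to be a power of $2$ larger than the
previous ones. By \eqref{ONE}, each replacement changes the law as little as we
wish. Let $\Xi$ be the sum of these fields.

By Bernstein's inequalities and $|\beta_n|\le2/3$, each of them satisfies,
uniformly in time,
\[
2^{j\beta_n}\|\Delta_j\Xi_\lambda\|_p\le
CN^{-1/n}\min(2^j/\lambda,\lambda/2^j)^{1/3}.
\]
Hence $\|\Xi\|_{L^\infty B^{\beta_n}_{p,q}}\le CN^{1/q-1/n}$, which is small if
$q>n$. If $\beta<\beta_n$, use $B^{\beta_n}_{p,\infty}\subset B^\beta_{p,1}$.
The claim follows.

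\step{(iii) Baire's theorem} Let $E_0$ be the closure in $E$ of the
$C_c^\infty$ fields (of the gradients of $C_c^\infty(\R^d)$ functions if
$n=3$). Let $U$ be an open set of laws containing some $\P^{b_1}_x$, and let
$k\ge1$. The set of $F\in E_0$ such that $\P_x^{\rho_m*F}\in U$ for some
$m\ge k$ is open, since $F\mapsto\rho_m*F$ is continuous from $E$ to
$L^1C^1_b$. It is dense by step (ii). Intersecting over $k$ and over all such
$U$ in a countable base gives a dense set of drifts with the required
property.\qed

\subsection{Failure of the scaling condition: proof of
Theorem~\ref{THM_NEG}(ii)}
Strictly supercritical counterexamples of Peano type are well known; see e.g.\
\cite{GG}. We need a construction which also reaches the critical case
$r=\infty$. We build a self-similar drift which transmits a sign chosen at an
arbitrarily small scale to the unit scale, and which corrects the errors caused
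by the noise. The error correction is von Neumann's idea \cite{vN}. Dependence
on the last of many scales also underlies Nadirashvili's example \cite{Na}.

Write $x=(y,z)\in\R\times\R^{d-1}$ and $X=(Y,Z)$, omitting $z$ if $d=1$. Fix
$\ell\in(0,1/100)$, to be chosen in step (iii).

\step{(i) Elementary moves} Consider the sets
\[
O_0=\{0\},\quad O_1=\{-1,-\tfrac\ell2,0,\tfrac12,1\},\quad
O_2=\{0,\tfrac\ell2,1\},\quad O_3=\{-1,0,1\},\quad O_\pm=\{\pm1\}.
\]
Choose $v_i\in C_c^\infty(-3,3)$ with $\int v_i=0$ and $v_i(\pm2)=0$, having on
$(-2,2)$ the sign of $-\prod_{a\in O_i}(y-a)$. The points of $O_i$ are
alternately attracting and repelling for $\dot y=v_i(y)$, and the extreme ones
are attracting. Let $\chi\ge0$ denote smooth radial cutoffs, equal to $1$ on
the ball of radius $2$ and supported in the ball of radius $3$. Set
\[
V_i(y,z)=\chi(z)\big(v_i(y),-\chi(y)z\big).
\]
These fields have mean zero and are supported in $\{|x|\le5\}$.

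A \emph{move $i$} is a time interval, of any length $\theta$, on which the
drift is $(S/\theta)V_i$. Let $\mathcal N$ be the event that the oscillation of
$W$ on $[0,\tau]$ is at most $\epsilon_0$. On $\mathcal N$, Gronwall's lemma
shows that a move within $[0,\tau]$ differs from the time-$S$ flow of $V_i$ by
at most $\epsilon_0e^{S\|DV_i\|_\infty}$. For $|z|\le2$, this flow is
order-preserving in $y$ and does not increase $|z|$. It contracts $z$ by
$e^{-S}$ if $|y|\le2$, and it preserves the set $\{|y|\ge2\}$.

Choose $S$ large, then $\epsilon_0\le\ell$ small, then $\tau\le T$ with
$\P(\mathcal N^c)\le1/24$. On $\mathcal N$, a move started with $|Z|\le2$ then
increases $|Z|$ by at most $1/100$, and it ends with $|Z|\le\ell$ or
$|Y|\ge3/2$. It acts on $Y$ as follows, where the arrows go from the start of
the move to its end:
\[
\begin{array}{ll}
\text{move }0:&\pm Y\ge-\frac14\Rightarrow\pm Y\ge-\frac\ell4;\\[3pt]
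\text{move }1:&Y\ge\frac34\Rightarrow Y\ge\frac78,\quad
 Y\ge\frac{3\ell}4\Rightarrow Y\ge-\frac\ell4,\quad
 Y\ge-\frac14\Rightarrow Y\ge-\frac98,\\[3pt]
&Y\le\frac14\Rightarrow Y\le\frac\ell4,\quad
 Y\le-\frac{3\ell}4\Rightarrow Y\le-\frac78;\\[3pt]
\text{move }2:&Y\ge\frac{3\ell}4\Rightarrow Y\ge\frac78,\quad
 Y\ge-\frac32\Rightarrow Y\ge-\frac\ell4,\quad
 Y\le-\frac{3\ell}4\Rightarrow Y\le\frac\ell4;\\[3pt]
\text{move }3:&\pm Y\ge\frac{3\ell}4\Rightarrow\pm Y\ge\frac78;\\[3pt]
\text{move }\pm:&\pm Y\ge-\frac14\Rightarrow\pm Y\ge\frac78 .
\end{array}
\]

\step{(ii) The recursion} For $\varsigma\in\{+,-\}$, say that a classical drift
$H$ on $[0,\tau]$, supported in $\{|x|\le5\}$, has \emph{sign $\varsigma$} if
\[
\P^H_{(y,z)}\big(\varsigma Y_\tau\ge\tfrac34\big)\ge\tfrac{11}{12}
\quad\text{whenever }\varsigma y\ge-\tfrac14\text{ and }|z|\le1 .
\]
The drift $H^\varsigma_0$ made of a single move $\varsigma$ has sign
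$\varsigma$. Given $H$, define $\mathcal R(H)$ on $[0,\tau]$ by the succession
\[
\text{move 0, test A, move 1, test B, move 2, test C, move 1, test D, move 3.}
\]
A test is an interval $[t_0,t_0+\ell^\alpha\tau)$ on which the drift is
$\ell^{1-\alpha}H((t-t_0)/\ell^\alpha,x/\ell)$. The five moves share the
remaining time equally. We claim that if $H$ has sign $\varsigma$, so does
$\mathcal R(H)$.

Say that a test \emph{errs} if it starts with $\varsigma Y\ge-\ell/4$ and
$|Z|\le\ell$, and ends with $\varsigma Y<3\ell/4$. By scaling and the Markov
property, this has conditional probability at most $1/12$ given the past. So at
least two tests err with probability at most $6/144=1/24$. It is therefore
enough to show that $\varsigma Y_\tau\ge3/4$ on $\mathcal N$ when at most one
test errs.

During a test the drift vanishes outside $\{|x|\le5\ell\}$. If $X$ visits this
ball, it starts and ends the test within $\epsilon_0$ of it. Hence, on
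$\mathcal N$, a test displaces $X$ by at most $12\ell<1/8$. In particular
$|Z|\le2$ at the start of each move. Moreover, a test which starts with
$\varsigma Y\ge-\ell/4$ and does not err ends with $\varsigma Y\ge3\ell/4$,
since at its start either $|Z|\le\ell$ or $\varsigma Y\ge3/2$.

Let $\varsigma=+$, so that $Y\ge-\ell/4$ after move 0. If neither A nor B errs,
then $Y\ge3\ell/4$ after B and $Y\ge7/8$ after move 2. From then on,
$Y\ge3/4$ at the end of every stage. Otherwise we still have $Y\ge-1/4$ after
A, $Y\ge-5/4$ after B, and $Y\ge-\ell/4$ after move 2. Neither C nor D errs, so
$Y\ge3\ell/4$ after D, and $Y\ge7/8$ after move 3.

Let $\varsigma=-$, so that $Y\le\ell/4$ after move 0. If A does not err, then
$Y\le-7/8$ after move 1 and $Y\le-3/4$ after B. If A errs, then $Y\le\ell/4$
after move 1, and $Y\le-3\ell/4$ after B since B does not err. In both cases
$Y\le\ell/4$ after move 2. The same argument for C and D gives $Y\le-3\ell/4$
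after D, and then $Y\le-7/8$ after move 3. The claim is proved.

\step{(iii) The limiting drift} Let $H^\pm_k=\mathcal R^k(H^\pm_0)$, extended
by $0$ after time $\tau$. Let $T_j$ be the set of times belonging to a move at
depth $j\ge0$ of the recursion. Then $|T_j|\le(4\ell^\alpha)^j\tau$, and these
sets cover almost all of $[0,\tau]$. For $t\in T_j$ and $k>j$, the fields
$H^+_k(t)$ and $H^-_k(t)$ have a common value $F(t)$, independent of $k$. This
defines $F$.

For $t\in T_j$ and any $k$, $H^\pm_k(t)$ is a bounded multiple of
$\ell^{m(1-\alpha)}V_i(\cdot/\ell^m)$ for some $i$ and some $m\le j$. Since
$V_i$ has mean zero and $\beta>-1$, we have
$\|V_i(\cdot/s)\|_{B^\beta_{p,1}}\le Cs^{d/p-\beta}$ for $s\le1$. With
$\eta=1-\alpha+d/p-\beta$, we obtain on $T_j$
\[
\sup_k\|H^\pm_k(t)\|_{B^\beta_{p,1}}\le C(1+\ell^{j\eta}),\qquad
\sup_k\|H^\pm_k(t)\|_\infty\le C\ell^{j(1-\alpha)} .
\]
As \eqref{S} fails, there are two cases. If $r=\infty$, then $\eta\ge0$ and the
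first bound is uniform. If $r<\infty$, then $\alpha+r\eta>0$, and we choose
$\ell$ so small that $4\ell^{\alpha+r\eta}<1$; the first bound is then in
$L^r$. Thus $F\in E$, and both $(H^+_k)$ and $(H^-_k)$ are approximations of
$F$.

The second bound is integrable because $4\ell<1$. So $H_k^\pm\to F$ in
$L^1C_b$, and the drift parts of the solutions are equicontinuous. Along
subsequences, $\P_0^{H^\pm_k}$ converge to laws $\P^\pm$ with no fixed jump. By
dominated convergence, these are laws of ordinary weak solutions of
\eqref{SDE}. Finally $\P^\pm(\pm Y_\tau\ge3/4)\ge11/12$ by step (ii), so
$\P^+\ne\P^-$.\qed

\begin{thebibliography}{99}
\bibitem{ABM} S. Athreya, O. Butkovsky, L. Mytnik, Strong existence and
uniqueness for stable stochastic differential equations with distributional
drift, \emph{Ann. Probab.} 48 (2020).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and
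Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BC} R. Bass, Z.-Q. Chen, Stochastic differential equations for
Dirichlet processes, \emph{Probab. Theory Related Fields} 121 (2001).
\bibitem{CC} G. Cannizzaro, K. Chouk, Multidimensional SDEs with singular drift
and universal construction of the polymer measure with white noise potential,
\emph{Ann. Probab.} 46 (2018).
\bibitem{CGC} D. del-Castillo-Negrete, V. Gonchar, A. Chechkin,
Fluctuation-driven directed transport in the presence of L\'evy flights,
\emph{Physica A} 387 (2008).
\bibitem{CM} P.-\'E. Chaudru de Raynal, S. Menozzi, On multidimensional
stable-driven stochastic differential equations with Besov drift,
arXiv:1907.12263.
\bibitem{CHZ} Z. Chen, Z. Hao, X. Zhang, Well-posedness for SDEs with
logarithmical critical distributional drifts, arXiv:2609.02022.
\bibitem{DD} F. Delarue, R. Diel, Rough paths and 1d SDE with a time dependent
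distributional drift: application to polymers, \emph{Probab. Theory Related
Fields} 165 (2016).
\bibitem{FS} C. Fefferman, E. Stein, Some maximal inequalities, \emph{Amer. J.
Math.} 93 (1971).
\bibitem{FIR} F. Flandoli, E. Issoglio, F. Russo, Multidimensional stochastic
differential equations with distributional drift, \emph{Trans. Amer. Math.
Soc.} 369 (2017).
\bibitem{FRW} F. Flandoli, F. Russo, J. Wolf, Some SDEs with distributional
drift I, \emph{Osaka J. Math.} 40 (2003).
\bibitem{GG} L. Galeati, M. Gerencs\'er, Solution theory of fractional SDEs in
complete subcritical regimes, \emph{Forum Math. Sigma} 13 (2025).
\bibitem{GP} L. Gr\"afner, N. Perkowski, Weak well-posedness of energy
solutions to singular SDEs with supercritical distributional drift,
arXiv:2407.09046.
\bibitem{GIP} M. Gubinelli, P. Imkeller, N. Perkowski, Paracontrolled
distributions and singular PDEs, \emph{Forum Math. Pi} 3 (2015).
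\bibitem{HZ} Z. Hao, X. Zhang, SDEs with supercritical distributional drifts,
arXiv:2312.11145.
\bibitem{JM} B. Jourdain, S. Menozzi, Weak error for SDEs with additive stable
noise and singular drift: choose the test function in the same space as the
drift!, arXiv:2604.20323.
\bibitem{KY} D. Kinzebulatov, C. Yue, Non-local SDEs, critical drifts and local
blow-ups, arXiv:2606.02786.
\bibitem{KP1} H. Kremp, N. Perkowski, Multidimensional SDE with distributional
drift and L\'evy noise, \emph{Bernoulli} 28 (2022).
\bibitem{KP2} H. Kremp, N. Perkowski, Rough weak solutions for singular L\'evy
SDEs, arXiv:2309.15460.
\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications,
\emph{Electron. J. Probab.} 25 (2020).
\bibitem{LZ} D. Luo, G. Zhao, Strong solvability and its failure for critical
SDEs, arXiv:2610.41128.
\bibitem{Na} N. Nadirashvili, Nonuniqueness in the martingale problem and the
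Dirichlet problem for uniformly elliptic operators, \emph{Ann. Scuola Norm.
Sup. Pisa} 24 (1997).
\bibitem{vN} J. von Neumann, Probabilistic logics and the synthesis of reliable
organisms from unreliable components, in \emph{Automata Studies}, Princeton,
1956.
\bibitem{RZ} M. R\"ockner, G. Zhao, SDEs with critical time dependent drifts:
weak solutions, arXiv:2012.04161.
\bibitem{ZZ} X. Zhang, G. Zhao, Heat kernel and ergodicity of SDEs with
distributional drifts, arXiv:1710.10537.
\end{thebibliography}
\end{document}
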